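\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\usepackage{enumitem}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KHausR}{\mathsf{KHaus}^\mathsf{R}}
\newcommand{\StoneR}{\mathsf{Stone}^\mathsf{R}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Clop}{\mathsf{Clop}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Rd}{\mathcal{R}}
\newcommand{\val}[1]{\lVert #1 \rVert}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[Tame spaces without tame Stone presentations]{A tame compact Hausdorff space that is not a quotient of a tame Stone space}
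\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Stone duality lifts to compact Hausdorff spaces and closed relations because each compact Hausdorff space is a quotient of a Stone space. We show that the Stone space cannot always be chosen as tame as the space it presents. We construct a separable first countable Rosenthal compactum that is not a continuous image of any zero-dimensional Rosenthal compactum. Its de Vries algebra is the powerset of a countable set, and every analytic subalgebra that interpolates the proximity maps onto the powerset of an infinite set.

The same construction yields a class of real-valued functions that has finite fat-shattering dimension at every scale but cannot be rounded to a class of finite VC dimension. It also yields a null dynamical system that has no tame zero-dimensional extension.
\end{abstract}

\maketitle

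\section{Introduction}

In \cite{ABC23} Abbadini, Bezhanishvili, and Carai extended de Vries duality \cite{deV62} to the category $\KHausR$ of compact Hausdorff spaces and closed relations. Their method is to present a compact Hausdorff space $X$ as the quotient $Y/E$ of a Stone space $Y$ by a closed equivalence relation $E$, and then to apply Stone duality to $Y$ (see \cite{KMJ26} for a double-categorical development). The canonical choice for $Y$ is the Gleason cover \cite{Gle58}, which leads to de Vries algebras. However, the Gleason cover of any infinite space contains a copy of $\beta\omega$. An attractive feature of \cite{ABC23} is that any other presentation may be used in its place. This raises a basic question: can $Y$ be chosen as well behaved as $X$?

For several classical notions of good behavior the answer is yes. A metrizable compactum is a quotient of the Cantor space, and an Eberlein compactum is a quotient of a zero-dimensional one \cite{BRW77}. Ponomarev asked the question for first countable compacta, and Ivanov \cite{Iva80} gave a positive answer under the continuum hypothesis. In topological dynamics, every metrizable system has a zero-dimensional extension of the same entropy \cite{DH12}.

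In this paper we show that the answer is no for tameness. By the dichotomy of Bourgain, Fremlin, and Talagrand \cite{BFT78}, the pointwise closure of a bounded sequence of continuous functions on a Polish space either contains $\beta\omega$ or consists of functions of the first Baire class. Compact spaces of such functions are called Rosenthal compacta (see \cite{Tod99,Deb14}). To our knowledge, it was not known whether each of them is a quotient of a zero-dimensional one. We construct, in ZFC, a separable first countable Rosenthal compactum $X$ that is not (\cref{thm:main}). Consequently, splitting the equivalences on Rosenthal Stone spaces does not produce all Rosenthal compacta, and $X$ is not even a retract in $\KHausR$ of a Rosenthal Stone space. The obstruction has a simple algebraic form. The de Vries algebra of $X$ is the powerset of a countable set, and each analytic subalgebra that interpolates its proximity induces the full powerset on some infinite subset (\cref{thm:algebra}).

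The same phenomenon occurs for two other standard notions of tameness. A class of $[0,1]$-valued functions satisfies the uniform law of large numbers iff its fat-shattering dimension is finite at every scale \cite{ABCH97}. We give such a class for which every uniform approximation with error below $1/2$ has level sets of infinite VC dimension (\cref{thm:VC}). We also give a metrizable dynamical system that is null, and hence tame, but has no tame zero-dimensional extension (\cref{thm:dynamics}).

All three results come from one countable family of continuous functions on the Cantor space. The Cantor space is equipped with a geometry of ``lines,'' built from a tower of finite affine planes. Along each line the functions have bounded variation up to an error that tends to zero, and this makes the family tame. But each function serves many lines at once, so the errors cannot be removed from all lines simultaneously. We prove that whenever the functions are rounded to $0$ and $1$ in a definable way, there is a line on which the rounded functions have an independent subsequence (\cref{thm:rounding}).

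The closest earlier result that we know of is due to Alon, Hanneke, Holzman, and Moran \cite{AHHM21}. Using lower bounds for the Alon--Saks--Seymour problem, they found a class of partial $\{0,1\}$-valued functions of VC dimension $1$ that has no extension to a class of total functions of finite VC dimension. Their theorem concerns a single scale, whereas to produce a tame compact space one has to control all scales. For large-margin half-spaces, which are tame at all scales, an obstruction in terms of Littlestone dimension is given in \cite{BHHLT25}. That obstruction does not answer our question, because the Hilbert ball is an Eberlein compactum. Our proof uses neither result. The device that makes $X$ first countable is a form of Fedorchuk's resolutions \cite{Fed06}, and \cref{lem:control} adapts the usual ultrafilter proof of the one-dimensional Halpern--L\"auchli theorem \cite{HL66}. Limits of a different kind on Stone-like dualities for compact Hausdorff spaces were found in \cite{LRV23,Abb26}. We do not settle Ponomarev's question in ZFC. What we show is that its definable version has a negative answer (see \cref{rem:CH}).

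\section{Presenting compact Hausdorff spaces by Stone spaces}

As in \cite{ABC23}, we write $R \colon X \to Y$ for a relation from $X$ to $Y$. The morphisms of $\KHausR$ are the closed relations, with the usual composition, and $\StoneR$ is the full subcategory of Stone spaces.

\begin{definition}
A \emph{presentation} of a compact Hausdorff space $X$ is a pair $(Y,E)$, where $Y$ is a Stone space and $E$ is a closed equivalence relation on $Y$ such that $Y/E$ is homeomorphic to $X$.
\end{definition}

Thus, a presentation amounts to a continuous surjection from a Stone space onto $X$. The next lemma shows that nothing is gained by allowing more general closed relations.

\begin{lemma}\label{lem:retract}
If $X$ is a retract of $Y$ in $\KHausR$, then $X$ is a continuous image of a closed subspace of $Y$.
\end{lemma}

\begin{proof}
Let $R \colon X \to Y$ and $Q \colon Y \to X$ be closed relations with $Q \circ R = \id_X$. The set $\pi = \{(y,x) \mid x \mathrel{R} y \text{ and } y \mathrel{Q} x\}$ is closed, and each $x \in X$ occurs in it. If $(y,x),(y,x') \in \pi$, then $x \mathrel{R} y \mathrel{Q} x'$, so $x=x'$. Therefore, $\pi$ is a function with closed graph from a closed subspace of $Y$ onto $X$, and hence is continuous.
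\end{proof}

\begin{definition}
A \emph{Rosenthal compactum} is a compact space homeomorphic to a space of real-valued functions of the first Baire class on a Polish space, with the topology of pointwise convergence.
\end{definition}

Closed subspaces of Rosenthal compacta are Rosenthal compacta. Since a Rosenthal compactum has cardinality at most $2^{\aleph_0}$, it contains no copy of $\beta\omega$. We recall that a real-valued function is of the first Baire class iff the inverse image of each open set is $F_\sigma$. In particular, this holds if the restrictions of the function to a closed set and to its complement are of the first Baire class. We will use the following known results.

\begin{theorem}\label{thm:known}
\mbox{}\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{known:God} \textup{(Godefroy \cite{God80})} If $Y$ is a Rosenthal compactum and $D$ is a countable dense subset of $Y$, then $\{g\rest D \mid g \in C(Y)\}$ is an analytic subset of $\mathbb R^D$.
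\item\label{known:JvN} \textup{(Jankov, von Neumann; see \cite[18.1, 21.6, 8.38]{Kec95})} An analytic relation between Polish spaces that is defined everywhere contains a function whose restriction to some dense $G_\delta$ set is continuous.
\item\label{known:Sik} \textup{(Sikorski \cite{Sik48})} A homomorphism from a subalgebra of a boolean algebra $A$ to a complete boolean algebra extends to $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
The Helly space of nondecreasing functions $[0,1] \to [0,1]$ does have a Rosenthal presentation. Indeed, composition with the Cantor function maps the space of nondecreasing functions from $[0,1]$ to the Cantor set onto it. Our example consists of many copies of a space similar to the Helly space, attached to a countable set in such a way that they cannot all be lifted at once.
\end{remark}

\section{A tower of finite geometries}

In this section we construct the family of functions on which all our examples are based. The \emph{variation} of a real-valued function $f$ on a linearly ordered set is the supremum of the sums $\sum_{i<r} |f(c_{i+1})-f(c_i)|$, where $c_0<\dots<c_r$. We write $2=\{0,1\}$.

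\begin{lemma}\label{lem:geometry}
Let $C$ be a nonempty finite linearly ordered set and let $m \ge 1$. There are finite sets $D=\bigsqcup_{c \in C} D_c$ and $P$, an incidence relation ${\sim} \subseteq D \times P$, a function $v \colon D \to [0,1]$, and functions $f_p \colon C \to [0,1]$ \textup{(}$p \in P$\textup{)} of variation at most $1$ satisfying the following conditions.
\begin{enumerate}[label=\normalfont(G\arabic*), ref=G\arabic*]
\item\label{G1} Each $d \in D$ is incident with some $p \in P$. Each $p \in P$ is incident with some element of $D_c$ for each $c \in C$.
\item\label{G2} There are no $d \ne d'$ in $D$ and $p \ne p'$ in $P$ such that both $d,d'$ are incident with both $p,p'$.
\item\label{G3} If $d \in D_c$ and $d \sim p$, then $|v(d)-f_p(c)| \le 1/m$.
\item\label{G4} Call $\chi \colon D_c \to 2$ \emph{proper} if $\chi(d)=v(d)$ whenever $v(d) \in 2$. One can assign a number $\theta(c,\chi) \in [0,1]$ to each $c \in C$ and each proper $\chi \colon D_c \to 2$ so that the following holds. Suppose $\varnothing \ne C' \subseteq C$, a proper $\chi_c \colon D_c \to 2$ is given for each $c \in C'$, and $c \mapsto \theta(c,\chi_c)$ has variation at most $1$ on $C'$. Then there is $p \in P$ such that, for all $c \in C'$ and $i \in 2$, some $d \in D_c$ with $\chi_c(d)=i$ is incident with $p$.
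\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions $C \to \{0,\frac1m,\dots,\frac{m-1}{m}\}$ of variation at most $1$. Choose an integer $k > 8|C||\mathcal F|$ and a prime $q \ge k|C|(m+1)$. Let $P=\mathbb F_q^2$. Assign to each $p \in P$ a label $f_p \in \mathcal F$ that depends only on the first coordinate of $p$, so that each member of $\mathcal F$ labels at least $q^2/(2|\mathcal F|)$ points. This is possible because $q \ge |\mathcal F|$.

Choose pairwise disjoint $k$-element sets $A_{c,j} \subseteq \mathbb F_q$ for $c \in C$ and $0 \le j \le m$. Let $D_{c,j}$ be the set of the $kq$ affine lines in $P$ with slope in $A_{c,j}$, and let $D_c=\bigcup_j D_{c,j}$. For $d \in D_{c,j}$ put $v(d)=j/m$ and
\[
d \sim p \iff p \in d \ \text{ and } \ v(d)-f_p(c) \in \{0,1/m\}.
\]
Conditions \eqref{G2} and \eqref{G3} are clear. Each $d \in D$ contains points with every label, in particular with every constant label. Also, each $p$ lies on a line of every slope. This gives \eqref{G1}.

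For \eqref{G4}, let $\chi \colon D_c \to 2$ be proper. Let $j<m$ be least such that $\chi$ equals $1$ on at least half of $D_{c,j+1}$, and put $\theta(c,\chi)=j/m$. Such $j$ exists since $\chi=1$ on $D_{c,m}$. Moreover, $\chi$ equals $0$ on at least half of $D_{c,j}$, by the minimality of $j$ if $j>0$ and by properness if $j=0$.

Now let $C'$ and $\chi_c$ be as in \eqref{G4}, and write $\theta(c,\chi_c)=j_c/m$. The sets
\[
B_{c,i}=\{d \in D_{c,j_c+i} \mid \chi_c(d)=i\} \qquad (c \in C',\ i \in 2)
\]
have at least $kq/2$ elements. Let $B$ be one of them, and let $r(p)$ be the number of lines of $B$ through $p$. Then $\sum_p r(p)=q|B|$ and $\sum_p r(p)(r(p)-1) \le |B|^2$. Thus, for a uniformly random $p$, the mean of $r(p)$ is $\mu=|B|/q \ge k/2$ and its variance is at most $\mu$. By Chebyshev's inequality, $r(p)=0$ has probability at most $1/\mu \le 2/k$. Consequently, the proportion of points that are missed by some $B_{c,i}$ is at most $4|C|/k<1/(2|\mathcal F|)$.

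Extend $c \mapsto j_c/m$ to a step function $f \in \mathcal F$. By the above estimate, some point $p$ with label $f$ lies on a line of each $B_{c,i}$. These lines are incident with $p$.
\end{proof}

We now iterate the lemma. Let $C_0$ be a singleton. Given $C_n$, apply \cref{lem:geometry} with $C=C_n$ and $m=n+1$, and let $C_{n+1}=D$ and $P_n=P$. We call the elements of the sets $C_n$ \emph{cells}, and the elements of $D_c$ the \emph{children} of $c$. We order $C_{n+1}$ linearly so that the map sending a child to its parent is order-preserving.

\begin{notation}
\mbox{}\begin{enumerate}
\item For a cell $e \in C_n$ and $i \le n$, let $e_i \in C_i$ be the ancestor of $e$. We write $c \sqsubseteq e$, and say that $e$ \emph{extends} $c$, if $c=e_i$ for some $i \le n$.
\item Let $Z$ be the inverse limit of the sets $C_n$, with the lexicographic order. It is a Cantor space. Its points are sequences $z=(z_n)$, and the sets $[c]=\{z \mid z_n=c\}$, for $c \in C_n$, are clopen intervals that form a basis.
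\item Let $\Lambda=\prod_n P_n$, and let $T$ be the countable tree of finite initial segments of elements of $\Lambda$, ordered by extension $\sqsubseteq$. For $\sigma \in T$ let $[\sigma]=\{\xi \in \Lambda \mid \sigma \sqsubseteq \xi\}$ and $T_\sigma=\{\tau \in T \mid \sigma \sqsubseteq \tau\}$.
\end{enumerate}
\end{notation}

\begin{definition}
\mbox{}\begin{enumerate}
\item A \emph{flag} is a pair $(\sigma,c)$ such that $\sigma \in T$ has length $n$, $c \in C_n$, and $c_{i+1} \sim \sigma(i)$ for all $i<n$. A flag $(\sigma',c')$ \emph{extends} $(\sigma,c)$ if $\sigma \sqsubseteq \sigma'$ and $c \sqsubseteq c'$.
\item The \emph{line} determined by $\xi \in \Lambda$ is the closed set
\[
S_\xi=\{z \in Z \mid (\xi\rest n,z_n) \text{ is a flag for all } n\}.
\]
\item For $\sigma \in T$ of length $n$, define $\varphi_\sigma \colon Z \to [0,1]$ by
\[
\varphi_\sigma(z)=\begin{cases} v(z_{n+1}) & \text{if $(\sigma,z_n)$ is a flag,}\\ 0 & \text{otherwise.}\end{cases}
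\]
\end{enumerate}
\end{definition}

Each $\varphi_\sigma$ is locally constant. By \eqref{G1}, if $(\sigma,c)$ is a flag, then any extension of one of its two entries is an entry of a flag extending $(\sigma,c)$. In particular, each cell belongs to a flag. We will use this freely.

\section{Roundings}

The goal of this section is to show that the functions $\varphi_\sigma$ cannot be made two-valued in a definable way without creating an independent sequence.

\begin{definition}
A \emph{rounding} of $z \in Z$ is a function $u \in 2^T$ such that $u(\sigma)=\varphi_\sigma(z)$ whenever $\varphi_\sigma(z) \in 2$. Let $\Rd \colon Z \to 2^T$ relate each point to its roundings.
\end{definition}

Since the $\varphi_\sigma$ are locally constant, $\Rd$ is a morphism in $\StoneR$.

\begin{theorem}\label{thm:rounding}
Let $R \subseteq \Rd$ be an analytic relation whose domain has nonempty interior. Then there are distinct $\tau_0,\tau_1,\ldots \in T$ such that for each $w \in 2^\omega$ there is $(z,u) \in R$ with $u(\tau_k)=w(k)$ for all $k$.
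\end{theorem}

For the rest of the section, fix such a relation $R$ and a flag $(\sigma_*,c_*)$ such that $[c_*]$ is contained in the domain of $R$. In this section \emph{all flags are assumed to extend $(\sigma_*,c_*)$}. By \cref{thm:known}\eqref{known:JvN}, there are a function $z \mapsto u_z$ on $[c_*]$ that is contained in $R$ and dense open subsets $G_k$ of $[c_*]$ such that this function is continuous on $G=\bigcap_k G_k$. We say that a cell $c \sqsupseteq c_*$ \emph{decides} $\sigma \in T$ if $z \mapsto u_z(\sigma)$ is constant on $[c] \cap G$. Each such cell has an extension that decides $\sigma$.

\begin{lemma}\label{lem:split}
One can assign a number $\theta(\sigma,c) \in [0,1]$ to each flag so that the following holds. Let $C'$ be a nonempty set of cells such that $(\sigma,c)$ is a flag for each $c \in C'$, and suppose that $\theta(\sigma,-)$ has variation at most $1$ on $C'$. Then there are a proper extension $\sigma'$ of $\sigma$ and flags $(\sigma',c^i)$, for $c \in C'$ and $i \in 2$, such that $c \sqsubseteq c^i$ and $u_z(\sigma)=i$ for all $z \in [c^i] \cap G$.
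\end{lemma}

\begin{proof}
Let $\sigma \sqsupseteq \sigma_*$ have length $n$, and let $E$ be the finite set of children of the cells $c$ for which $(\sigma,c)$ is a flag. We first find $l>n$, a sequence $\eta \in P_{n+1} \times \dots \times P_{l-1}$, and for each $d \in E$ an extension $\widehat d \in C_l$ of $d$ that decides $\sigma$ and satisfies
\begin{equation}\label{eq:tail}
\widehat d_{i+1} \sim \eta(i) \quad \text{for } n<i<l. \tag{$\ast$}
\end{equation}
Start with $l=n+1$, the empty sequence, and $\widehat d=d$. Treat the elements of $E$ one at a time. To treat $d$, extend $\widehat d$ to a cell that decides $\sigma$. By \eqref{G1}, we can extend $\eta$ so that \eqref{eq:tail} holds for $d$, and then extend the other cells so that \eqref{eq:tail} holds for them as well. Decisions made earlier are preserved.

Let $\chi(d)$ be the value of $u_z(\sigma)$ for $z \in [\widehat d\,] \cap G$. On $[d]$ the function $\varphi_\sigma$ is constant with value $v(d)$. Hence, for each flag $(\sigma,c)$, the restriction $\chi_c$ of $\chi$ to the children of $c$ is proper. Put $\theta(\sigma,c)=\theta(c,\chi_c)$.

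Given $C'$ as in the statement, \eqref{G4} yields $p \in P_n$ and children $d_{c,i}$ of each $c \in C'$ that are incident with $p$ and satisfy $\chi(d_{c,i})=i$. Let $\sigma'=\sigma \cat p \cat \eta$ and $c^i=\widehat{d_{c,i}}$. Since \eqref{eq:tail} does not involve $p$, each $(\sigma',c^i)$ is a flag.
\end{proof}

To apply \cref{lem:split} infinitely often, we must keep the variation of $\theta$ small on a growing set of cells. If $A$ belongs to the subalgebra of $\Pow(T)$ generated by the sets $T_\sigma$, let $\val{A}$ be the set of $\xi \in \Lambda$ such that $\xi\rest n \in A$ for all large $n$. This defines a boolean homomorphism into $\Clop(\Lambda)$. By \cref{thm:known}\eqref{known:Sik}, it extends to a homomorphism
\[
\val{-} \colon \Pow(T) \to \RO(\Lambda)
\]
into the complete boolean algebra of regular open subsets of $\Lambda$. It satisfies $\val{T_\sigma}=[\sigma]$.

\begin{definition}
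For a cell $c$ and $J \subseteq [0,1]$, let
\[
A(c,J)=\{\tau \in T \mid \text{there is a flag $(\tau,e)$ with $c \sqsubseteq e$ and $\theta(\tau,e) \in J$}\}.
\]
A flag \emph{controls} $J$ if $[\sigma'] \subseteq \val{A(c',J)}$ for each flag $(\sigma',c')$ that extends it.
\end{definition}

\begin{lemma}\label{lem:control}
\mbox{}\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{ctl1} Each flag controls $[0,1]$. If a flag controls $J$, then so do its extensions.
\item\label{ctl2} If a flag controls $J_0 \cup J_1$, then it has an extension that controls $J_0$ or $J_1$.
\item\label{ctl3} If finitely many flags $(\sigma,c_s)$ control sets $J_s$, then there are $\tau \sqsupseteq \sigma$ and flags $(\tau,e_s)$ such that $c_s \sqsubseteq e_s$ and $\theta(\tau,e_s) \in J_s$ for each $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ctl1}. For each flag $(\sigma',c')$ we have $T_{\sigma'} \subseteq A(c',[0,1])$. The second statement is clear.

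\eqref{ctl2}. Suppose that the flag does not control $J_0$. Then it has an extension $(\sigma',c')$ with $[\sigma'] \nsubseteq \val{A(c',J_0)}$. Since the latter set is regular open, there is an extension $(\sigma'',c'')$ of $(\sigma',c')$ such that $[\sigma'']$ is disjoint from $\val{A(c',J_0)}$. If $(\rho,e)$ extends $(\sigma'',c'')$, then $A(e,J_0 \cup J_1) \subseteq A(c',J_0) \cup A(e,J_1)$. Therefore, in $\RO(\Lambda)$,
\[
[\rho] \le \val{A(e,J_0 \cup J_1)} \le \val{A(c',J_0)} \vee \val{A(e,J_1)}.
\]
Because $[\rho] \wedge \val{A(c',J_0)}=0$, we obtain $[\rho] \le \val{A(e,J_1)}$. Thus, $(\sigma'',c'')$ controls $J_1$.

\eqref{ctl3}. The homomorphism $\val{-}$ sends $T_\sigma \cap \bigcap_s A(c_s,J_s)$ to $[\sigma] \ne \varnothing$. Hence this intersection has an element $\tau$.
\end{proof}

\begin{proof}[Proof of \cref{thm:rounding}]
We construct $\sigma_k,\tau_k \in T$ for $k<\omega$, and cells $c_s$ and closed intervals $J_s$ for $s \in 2^{<\omega}$, so that for all $s \in 2^k$ and $i \in 2$:
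\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{fa} $(\sigma_k,c_s)$ is a flag that controls $J_s$, the length of $J_s$ is at most $2^{-2k-1}$, and $[c_s] \subseteq G_k$;
\item\label{fb} $\sigma_k \sqsubseteq \tau_k \sqsubset \sigma_{k+1}$, $c_s \sqsubseteq c_{si}$, and $J_{si} \subseteq J_s$;
\item\label{fc} $u_z(\tau_k)=i$ for all $z \in [c_{si}] \cap G$.
\end{enumerate}
For $k=0$ we obtain \eqref{fa} from \cref{lem:control}\eqref{ctl1},\eqref{ctl2} and the density of $G_0$.

Suppose that $\sigma_k$ and the $c_s,J_s$ with $s \in 2^k$ have been constructed. By \eqref{fb} and \eqref{fc} for the earlier stages, these cells are distinct. By \cref{lem:control}\eqref{ctl3}, there are $\tau_k \sqsupseteq \sigma_k$ and flags $(\tau_k,e_s)$ with $c_s \sqsubseteq e_s$ and $\theta(\tau_k,e_s) \in J_s$. Let $C'=\{e_s \mid s \in 2^k\}$.

For each $r \in 2^{\le k}$, the set $\{e_s \mid r \sqsubseteq s\}$ consists of the elements of $C'$ that extend $c_r$, so it is an interval of $C'$. Therefore, each $r \in 2^{<k}$ is the longest common initial segment of $s$ and $t$ for exactly one pair $e_s<e_t$ of consecutive elements of $C'$. For this pair, $\theta(\tau_k,e_s)$ and $\theta(\tau_k,e_t)$ both lie in $J_r$. Thus, the variation of $\theta(\tau_k,-)$ on $C'$ is at most
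\[
\sum_{j<k} 2^j \cdot 2^{-2j-1}<1.
\]
By \cref{lem:split}, there are flags $(\sigma',e_s^i)$ with $\tau_k \sqsubset \sigma'$ and $e_s \sqsubseteq e_s^i$ such that $u_z(\tau_k)=i$ on $[e_s^i] \cap G$. The flag $(\sigma',e_s^i)$ controls $J_s$.

We treat these $2^{k+1}$ flags one at a time. By repeated use of \cref{lem:control}\eqref{ctl2}, extend the current flag to one that controls a closed subinterval $J_{si}$ of $J_s$ of length at most $2^{-2k-3}$. Extend it further so that the clopen set of its cell lies in $G_{k+1}$. Then extend the other flags so that all of them again have the same first entry. The resulting flags $(\sigma_{k+1},c_{si})$ satisfy \eqref{fa}--\eqref{fc}.

The $\tau_k$ are distinct by \eqref{fb}. For $w \in 2^\omega$, let $z$ belong to $\bigcap_k [c_{w\rest k}]$. Then $z \in G$ by \eqref{fa}, and so $u_z(\tau_k)=w(k)$ for all $k$ by \eqref{fc}.
\end{proof}

\begin{remark}\label{rem:Baire}
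Analyticity was used only to obtain the function $z \mapsto u_z$. Thus, the conclusion holds whenever $R \subseteq \Rd$ contains a Baire measurable function defined on a nonempty open set.
\end{remark}

\section{A Rosenthal compactum without a Rosenthal presentation}

In this section we prove our main result. The pointwise closure of $\{\varphi_\sigma \mid \sigma \in T\}$ is already a Rosenthal compactum without a Rosenthal presentation. We add further coordinates in order to make the example first countable.

For $p \in P_n$ write $f_p=f_p^+-f_p^-$, where $f_p^+,f_p^- \colon C_n \to [1,3]$ are nondecreasing. This is possible since $f_p$ takes values in $[0,1]$ and has variation at most $1$. Give $T$ and $C=\bigcup_n C_n$ the discrete topology, and consider the Polish space
\[
\Gamma=Z \sqcup T \sqcup (\Lambda \times Z \times \{+,-\}) \sqcup (\Lambda \times C).
\]

\begin{definition}
For $\sigma \in T$ of length $n$, define $x_\sigma \colon \Gamma \to [0,3]$ as follows.
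\begin{enumerate}
\item $x_\sigma(z)=\varphi_\sigma(z)$ for $z \in Z$.
\item $x_\sigma(\tau)=1$ if $\tau \sqsubseteq \sigma$.
\item $x_\sigma(\xi,z,\pm)=f^\pm_{\xi(n)}(z_n)$ if $\sigma \sqsubseteq \xi$.
\item $x_\sigma(\xi,c)=1$ if $\sigma \not\sqsubseteq \xi$ and, for the least $i$ with $\sigma(i) \ne \xi(i)$, some cell in $C_{i+1}$ that extends $c$ is incident with both $\sigma(i)$ and $\xi(i)$.
\end{enumerate}
All other values of $x_\sigma$ are $0$. Let $X$ be the closure of $\{x_\sigma \mid \sigma \in T\}$ in $[0,3]^\Gamma$.
\end{definition}

Each $x_\sigma$ is a continuous function on $\Gamma$. Since $T$ is finitely branching, the coordinates in $T$ show that the $x_\sigma$ are distinct isolated points of $X$. Any other $x \in X$ is the limit of $(x_\sigma)$ along a free ultrafilter $\mathcal U$ on $T$. There is a unique $\xi \in \Lambda$ such that $T_{\xi\rest n} \in \mathcal U$ for all $n$, and we have $x(\tau)=1$ iff $\tau \sqsubseteq \xi$. We say that $x$ \emph{lies over} $\xi$.

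\begin{lemma}\label{lem:limits}
Let $x \in X$ lie over $\xi$.
\begin{enumerate}[label=\normalfont(\arabic*), ref=\arabic*]
\item\label{lim1} $x(z)=0$ for $z \in Z \setminus S_\xi$.
\item\label{lim2} If $\xi' \ne \xi$ and $i$ is least with $\xi'(i) \ne \xi(i)$, then $x(\xi',z,\pm)=0$ and $x(\xi',c)=x_{\xi\rest(i+1)}(\xi',c)$ for all $z \in Z$ and $c \in C$.
\item\label{lim3} Exactly one of the following holds.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The two functions $z \mapsto x(\xi,z,\pm)$ are nondecreasing with values in $[1,3]$, and $x(z)=x(\xi,z,+)-x(\xi,z,-)$ for $z \in S_\xi$.
\item These two functions vanish. There is at most one $z^* \in Z$ such that $x(\xi,z^*_n)=1$ for all $n$, and $x$ vanishes at all other points of $Z$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the limit along $\mathcal U$. The equalities in \eqref{lim1} and \eqref{lim2} hold with $x_\sigma$ in place of $x$ for all $\sigma$ that extend a sufficiently long initial segment of $\xi$. So they hold for $x$.

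For \eqref{lim3}, first suppose that $\{\xi\rest n \mid n<\omega\} \in \mathcal U$. The functions $x(\xi,-,\pm)$ are then limits of nondecreasing functions with values in $[1,3]$. If $z \in S_\xi$, then $z_{n+1} \sim \xi(n)$, so \eqref{G3} gives
\[
|\varphi_{\xi\rest n}(z)-f_{\xi(n)}(z_n)| \le \frac{1}{n+1}.
\]
Passing to the limit yields (a).

Otherwise, $\mathcal U$-almost every $\sigma$ first differs from $\xi$ at some position $i(\sigma)$, and $i(\sigma) \to \infty$ along $\mathcal U$. Then $x(\xi,-,\pm)=0$. By \eqref{G2}, at most one cell is incident with both $\sigma(i(\sigma))$ and $\xi(i(\sigma))$. Hence, for each $n$ there is at most one $c \in C_n$ with $x(\xi,c)=1$, and so there is at most one $z^*$ as in (b). Suppose that $x(z) \ne 0$. Then $z \in S_\xi$ and $\varphi_\sigma(z) \ne 0$ for $\mathcal U$-almost every $\sigma$. For these $\sigma$, the cell $z_{i(\sigma)+1}$ is incident with both $\sigma(i(\sigma))$ and $\xi(i(\sigma))$. Therefore, $x(\xi,z_n)=1$ for all $n$, which means that $z=z^*$.
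\end{proof}

\begin{proposition}\label{prop:Rosenthal}
$X$ is a separable first countable Rosenthal compactum.
\end{proposition}

\begin{proof}
Clearly $X$ is separable and compact. Since each $x_\sigma$ is continuous and isolated, it suffices to consider a point $x$ that lies over some $\xi$.

Monotone functions on $Z$ are of the first Baire class. By \cref{lem:limits}, the restriction of $x$ to $Z$ either is nonzero at no more than one point, or is a difference of monotone functions on the closed set $S_\xi$ and is zero elsewhere. On $\Lambda \times Z \times \{+,-\}$, the function $x$ is monotone on the two closed sets $\{\xi\} \times Z \times \{\pm\}$ and is zero elsewhere. On $\Lambda \times C$, it is continuous outside the closed discrete set $\{\xi\} \times C$. As $T$ is discrete, $x$ is of the first Baire class on $\Gamma$. Thus, $X$ is a Rosenthal compactum.

To see that $\{x\}$ is a $G_\delta$ set, let $Z_0$ consist of the endpoints of the intervals $[c]$ and the discontinuities of the monotone functions $x(\xi,-,\pm)$. The set
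\[
\Delta=T \cup (\{\xi\} \times Z_0 \times \{+,-\}) \cup (\{\xi\} \times C)
\]
is countable. In case (b) of \cref{lem:limits}\eqref{lim3}, add $z^*$ to $\Delta$ if it exists. Let $x' \in X$ agree with $x$ on $\Delta$. Then $x'$ lies over $\xi$. The functions $x'(\xi,-,\pm)$ are nondecreasing and agree with $x(\xi,-,\pm)$ on $Z_0$. They also agree at any $z \notin Z_0$, because $x(\xi,-,\pm)$ is continuous at $z$ and $z$ lies between the endpoints of $[z_n]$ for each $n$. Hence $x$ and $x'$ fall under the same case of \cref{lem:limits}\eqref{lim3}, and in both cases that lemma shows that $x'=x$. Consequently, $\{x\}$ is a $G_\delta$ set, and so the compact space $X$ is first countable.
\end{proof}

Since the isolated points $x_\sigma$ are dense, the de Vries algebra $(\RO(X),\prec)$ of $X$ is isomorphic to $(\Pow(T),\prec)$, where
\[
A \prec B \iff \cl\{x_\sigma \mid \sigma \in A\} \cap \cl\{x_\sigma \mid \sigma \notin B\}=\varnothing.
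\]
We identify $\Pow(T)$ with $2^T$. By Urysohn's lemma and \cref{thm:known}\eqref{known:God}, the relation $\prec$ is analytic.

\begin{definition}
A subalgebra $\mathcal B$ of $\Pow(T)$ \emph{interpolates} $\prec$ if $A \prec B$ implies that $A \subseteq D \subseteq B$ for some $D \in \mathcal B$.
\end{definition}

\begin{theorem}\label{thm:algebra}
If $\mathcal B$ is an analytic subalgebra of $\Pow(T)$ that interpolates $\prec$, then there is an infinite $I \subseteq T$ such that $\{D \cap I \mid D \in \mathcal B\}=\Pow(I)$.
\end{theorem}

\begin{proof}
For $z \in Z$, evaluation at $z$ is continuous on $X$. Therefore,
\[
\{\sigma \mid \varphi_\sigma(z)=1\} \prec \{\sigma \mid \varphi_\sigma(z) \ne 0\},
\]
and so $\mathcal B$ contains a rounding of $z$. Thus, the analytic relation $\Rd \cap (Z \times \mathcal B)$ has domain $Z$. Apply \cref{thm:rounding} and let $I=\{\tau_k \mid k<\omega\}$.
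\end{proof}

\begin{theorem}\label{thm:main}
The separable first countable Rosenthal compactum $X$ is not a continuous image of any zero-dimensional Rosenthal compactum.
\end{theorem}

\begin{proof}
Suppose that $Y$ is a zero-dimensional Rosenthal compactum and $\pi \colon Y \to X$ is a continuous surjection. Choose $y_\sigma \in \pi^{-1}(x_\sigma)$ for each $\sigma \in T$. Replacing $Y$ by a closed subspace, we may assume that these points are dense in $Y$. Let
\[
\mathcal B=\bigl\{ \{\sigma \mid y_\sigma \in U\} \bigm| U \in \Clop(Y) \bigr\}.
\]
The inverse images of two disjoint closed subsets of $X$ are separated by a clopen subset of $Y$, so $\mathcal B$ interpolates $\prec$. A continuous function on $Y$ that is two-valued on a dense set is two-valued, so $\mathcal B$ is analytic by \cref{thm:known}\eqref{known:God}. By \cref{thm:algebra}, there is an infinite $I \subseteq T$ such that every subset of $\{y_\sigma \mid \sigma \in I\}$ is the trace of a clopen subset of $Y$. The closure of $\{y_\sigma \mid \sigma \in I\}$ is then homeomorphic to $\beta\omega$, a contradiction.
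\end{proof}

Putting \cref{lem:retract,thm:main} together yields:

\begin{corollary}
$X$ is not a retract in $\KHausR$ of any zero-dimensional Rosenthal compactum. In particular, the equivalence of \cite{ABC23} between $\KHausR$ and the category obtained by splitting the equivalences in $\StoneR$ does not restrict to an equivalence for Rosenthal compacta.
\end{corollary}

\begin{remark}\label{rem:CH}
Some definability assumption is needed in \cref{thm:algebra}, since under the continuum hypothesis $X$ has a first countable presentation \cite{Iva80}. For completeness, we give the argument. Enumerate $X=\{a_\alpha \mid \alpha<\omega_1\}$ and $\Gamma=\{\gamma_\beta \mid \beta<\omega_1\}$. For each $\beta$, choose a countable dense subset of $(0,3)$ that misses $\{a_\alpha(\gamma_\beta) \mid \alpha \le \beta\}$. Doubling its points gives a Cantor space $I_\beta$ that maps onto $[0,3]$. Let $Y$ be the inverse image of $X$ in $\prod_\beta I_\beta$. The fiber over each $a_\alpha$ is a metrizable $G_\delta$ subset of $Y$, so $Y$ is first countable.

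On the other hand, by \cref{rem:Baire}, in no first countable presentation of $X$ can the traces of clopen sets separating $\{x \mid x(z)=0\}$ from $\{x \mid x(z)=1\}$ be chosen as a Baire measurable function of $z$. Whether ZFC proves that every first countable compactum has a first countable presentation is not decided by our results.
\end{remark}

\section{Fat-shattering dimension and null systems}

In this final section we show that the family $\Phi=\{\varphi_\sigma \mid \sigma \in T\}$ is tame in a strong quantitative sense, and we derive two further consequences of \cref{thm:rounding}. Neither of them involves a definability assumption.

\begin{definition}
A class of real-valued functions \emph{$\varepsilon$-shatters} a finite set $F$ if there are reals $r_z$ ($z \in F$) such that for each $I \subseteq F$ some function in the class is at least $r_z+\varepsilon$ at each $z \in I$ and at most $r_z$ at each $z \in F \setminus I$. The \emph{fat-shattering dimension} of the class at scale $\varepsilon$ is the supremum of the sizes of such sets. For a class of two-valued functions and $\varepsilon=1$, this is its \emph{VC dimension}.
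\end{definition}

\begin{proposition}\label{prop:fat}
$\Phi$ has finite fat-shattering dimension at every scale.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and let $F \subseteq Z$ have $N \ge 1$ elements. For $\sigma$ of length $n$, let $F_\sigma$ be the set of $y \in F$ such that $(\sigma,y_n)$ is a flag. The restriction $\varphi_\sigma\rest F$ is determined by $F_\sigma$ and $n$, and it vanishes outside $F_\sigma$.

To each pair $z,z' \in F$ we associate a decreasing sequence of subsets $E_n$ of $F$. If $z=z'$, let $E_n=\{y \in F \mid y_n=z_n\}$. If $z \ne z'$, let $s$ be largest with $z_s=z'_s$. By \eqref{G2}, for each $i \ge s$ there is at most one $p_i \in P_i$ incident with both $z_{i+1}$ and $z'_{i+1}$. For $n>s$ let
\[
E_n=\{y \in F \mid y_s=z_s \text{ and } y_{i+1} \sim p_i \text{ for } s \le i<n\},
\]
where $E_n=\varnothing$ if one of these $p_i$ does not exist.

If $\sigma$ has length $n$ and $F_\sigma \ne \varnothing$, then $F_\sigma=E_n$ for some pair. Indeed, if all $y \in F_\sigma$ have the same $y_n$, take $z=z' \in F_\sigma$. Otherwise, take distinct $z,z' \in F_\sigma$ for which $s$ is least. Then $s<n$, all $y \in F_\sigma$ have the same $y_s$, and $\sigma(i)=p_i$ for $s \le i<n$, which gives $F_\sigma=E_n$. Each of the at most $N^2$ sequences contains at most $N$ nonempty sets, so there are at most $N^3$ nonempty sets of the form $F_\sigma$.

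Fix an integer $n_0 \ge 4/\varepsilon$. The cases in which $n<n_0$ or $E_{n+1} \ne E_n$ account for at most $N^2(N+n_0)$ restrictions $\varphi_\sigma\rest F$. In the remaining cases $E_{n+1}=F_\sigma$, so there is a single $p \in P_n$ incident with $y_{n+1}$ for all $y \in F_\sigma$. By \eqref{G3}, on $F_\sigma$ the function $\varphi_\sigma$ is within $\varepsilon/4$ of $y \mapsto f_p(y_n)$, which has variation at most $1$.

A $[0,1]$-valued function of variation at most $1$ on a subset of $F$ is within $\varepsilon/4$ of a step function that has at most $8/\varepsilon$ jumps and takes values in a fixed finite $\varepsilon/8$-net of $[0,1]$. To see this, start a new step whenever the function has moved by more than $\varepsilon/8$ from its value at the start of the current step. The number of such step functions is bounded by a polynomial in $N$.

Consequently, there is a polynomial $Q$, depending only on $\varepsilon$, such that each $\varphi_\sigma\rest F$ is within $\varepsilon/2$ of one of $Q(N)$ functions. If $\Phi$ $2\varepsilon$-shatters $F$, then $2^N$ of the restrictions are at mutual distance at least $2\varepsilon$. Thus, $2^N \le Q(N)$, which bounds $N$.
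\end{proof}

\begin{remark}\label{rem:dual}
Let $a<b$. Call finitely many functions \emph{$(a,b)$-independent} if for each subset of them there is a point at which the functions in the subset are at least $b$ and the others are at most $a$. Any $2^N$ such functions $(b-a)$-shatter a set of size $N$. Indeed, index them by the subsets of $\{1,\dots,N\}$, and for each $j$ choose a point for the subset of functions whose index contains $j$. Therefore, by \cref{prop:fat}, the $(a,b)$-independent subsets of $\Phi$ have bounded size.
\end{remark}

\begin{theorem}\label{thm:VC}
The class $\Phi$ has finite fat-shattering dimension at every scale, but has the following property. Let $h_\sigma \colon Z \to 2$ be arbitrary functions such that $h_\sigma(z)=\varphi_\sigma(z)$ whenever $\varphi_\sigma(z) \in 2$, and let $Z=\bigcup_n Z_n$. Then for some $n$ the class $\{h_\sigma\rest Z_n \mid \sigma \in T\}$ has infinite VC dimension.

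In particular, if $g_\sigma \colon Z \to \mathbb R$ satisfy $|g_\sigma(z)-\varphi_\sigma(z)|<1/2$ for all $\sigma$ and $z$, then the sets $\{z \mid g_\sigma(z)>1/2\}$ form a class of infinite VC dimension.
\end{theorem}

\begin{proof}
The first claim is \cref{prop:fat}. By the Baire category theorem, the closure of some $Z_n$ has nonempty interior. Let $R$ be the closure of $\{(z,(h_\sigma(z))_{\sigma \in T}) \mid z \in Z_n\}$ in $Z \times 2^T$. Then $R \subseteq \Rd$, and by compactness the domain of $R$ is the closure of $Z_n$. Let $\tau_k$ be given by \cref{thm:rounding}. Prescribing finitely many of the values $u(\tau_k)$ is an open condition, so each such prescription is realized by a point of $Z_n$. Hence any finitely many of the functions $h_{\tau_k}\rest Z_n$ are $(0,1)$-independent, and \cref{rem:dual} applies. For the last statement, let $h_\sigma$ be the characteristic function of $\{z \mid g_\sigma(z)>1/2\}$.
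\end{proof}

We conclude with dynamical systems, by which we mean pairs $(K,S)$ where $K$ is a compact Hausdorff space and $S$ is a homeomorphism of $K$. A set $I \subseteq \mathbb Z$ is an \emph{independence set} for subsets $A_0,A_1$ of $K$ if $\bigcap_{i \in F} S^{-i}[A_{w(i)}] \ne \varnothing$ for all finite $F \subseteq I$ and $w \in 2^F$. We use the following characterizations of Kerr and Li \cite[Secs.~5 and 6]{KL07}. A system is \emph{tame} iff no two disjoint closed sets have an infinite independence set. It is \emph{null}, meaning that it has zero sequence entropy along every sequence, iff any two distinct points have neighborhoods whose independence sets are of bounded size. Null systems are tame.

\begin{theorem}\label{thm:dynamics}
There is a null dynamical system on a compact metrizable space that is not a factor of any tame dynamical system on a Stone space.
\end{theorem}

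\begin{proof}
Choose an injection $\iota$ from $T$ into the powers of $2$. Then each nonzero integer is of the form $\iota(\sigma)-\iota(\tau)$ in at most one way. For $z \in Z$, define $\bar z \in [0,1]^{\mathbb Z}$ by $\bar z(\iota(\sigma))=\varphi_\sigma(z)$ and by $\bar z(i)=0$ for $i \notin \iota[T]$. The map $z \mapsto \bar z$ is continuous. Let $S$ be the shift, given by $(Sx)(i)=x(i+1)$, and let $K$ be the closure of $\{S^t\bar z \mid t \in \mathbb Z,\ z \in Z\}$.

We first show that $(K,S)$ is null. Distinct points of $K$ differ in some coordinate. So it suffices to bound, for $0<a<b$, the size of a finite independence set $I$ for $\{x \mid x(0)<a\}$ and $\{x \mid x(0)>b\}$. Fix distinct $i_0,i_1 \in I$. By density, for each $J$ with $\{i_0,i_1\} \subseteq J \subseteq I$ there are $z$ and $t$ such that $\bar z(i+t)>b$ for $i \in J$ and $\bar z(i+t)<a$ for $i \in I \setminus J$. Then $i_0+t$ and $i_1+t$ belong to $\iota[T]$, so $t$ does not depend on $J$. Taking $J=I$ shows that $I+t \subseteq \iota[T]$. Therefore, the functions $\varphi_\sigma$ with $\iota(\sigma)-t \in I \setminus \{i_0,i_1\}$ are $(a,b)$-independent. By \cref{rem:dual}, the size of $I$ is bounded.

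Now let $Y$ be a Stone space and let $\pi \colon (Y,S') \to (K,S)$ be a factor map. Choose $U \in \Clop(Y)$ that contains each $y$ with $\pi(y)(0)=1$ and no $y$ with $\pi(y)(0)=0$. For $y \in Y$, define $u^y \in 2^T$ by $u^y(\sigma)=1$ iff $(S')^{\iota(\sigma)}y \in U$. The relation
\[
R=\{(z,u^y) \mid z \in Z,\ y \in Y,\ \pi(y)=\bar z\}
\]
is a continuous image of a compact set, and hence is closed. It is contained in $\Rd$ and has domain $Z$. If $\tau_k$ are given by \cref{thm:rounding}, then $\{\iota(\tau_k) \mid k<\omega\}$ is an infinite independence set for $Y \setminus U$ and $U$. Thus, $(Y,S')$ is not tame.
\end{pro
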